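\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
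\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title[Locally free limits on blown-up surfaces]
{Locally free limits of vector bundles on blown-up surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a one-parameter family of vector bundles on smooth complex projective surfaces degenerates to a torsion free sheaf of colength $k$ in its double dual. We prove that, after a finite base change, the family acquires a locally free limit once at most $k$ sections are blown up. The number $k$ is optimal, and it essentially halves the bound that Buchdahl obtained by gauge theory. We deduce the same bound for sequences of vector bundles, and for principal bundles under any simple simply connected group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Moduli spaces of vector bundles on a surface are rarely compact, because part of the second Chern class can concentrate at points. Our subject is the following question.

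\begin{ques}\label{question}
Suppose that a family of vector bundles on a surface degenerates to a sheaf which is not locally free. How many points, moving with the parameter, must be blown up so that the pulled-back family has a vector bundle as its limit?
\end{ques}

The Gieseker and Donaldson--Uhlenbeck compactifications keep the surface and allow the bundle to become singular (\cite{hl10, li93}). Bubble tree compactifications keep the bundle nonsingular and allow the surface to become reducible (\cite{fee95, mtt12}). Buchdahl discovered that blowing up allows one to keep both nonsingular. For a sheaf of rank $r$, we call $C=c_2-\frac{r-1}{2r}c_1^2$ its \emph{charge}.

\begin{thm}[\cite{buc99}, see also \cite{buc00}]\label{buchdahl}
Consider a sequence of stable bundles of fixed topological type and bounded degree on a compact complex surface, and let $C$ be their charge. Then a subsequence, pulled back to a convergent sequence of iterated blow-ups of the surface, converges to a vector bundle on the limiting blow-up. If any blow-up is needed, then $2C-1$ of them suffice.
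\end{thm}

We know of no later improvement of this bound. We answer Question \ref{question} for projective surfaces: one blow-up is enough for each unit of charge that is lost. In a family of surfaces over $\C[[t]]$, a moving point is a section. It is a smooth center of codimension two, and blowing it up gives another smooth family.

\begin{thm}\label{main thm}
Let $\cX\to\Spec\C[[t]]$ be a smooth projective family of surfaces. Let $E$ be a flat family of sheaves on $\cX$ whose generic fiber is locally free and whose special fiber $E_0$ is torsion free. Put $k=\length(E_0^{\vee\vee}/E_0)$.
\begin{enumerate}
\item After a finite base change, there is a composition $\pi\colon\widetilde{\cX}\to\cX$ of at most $k$ blow-ups along sections such that $\widetilde E=(\pi^*E)^{\vee\vee}$ is locally free.
\item If $E_0$ is $\mu$-stable, then $\widetilde E_0$ is $\mu$-stable for a suitable polarization.
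\item For every smooth projective surface, every $r\ge2$ and every $k$, there is such a family of $\mu$-stable sheaves of rank $r$ on that surface for which $k$ blow-ups are necessary.
\end{enumerate}
\end{thm}

The three parts are proved in Theorem \ref{bound}, Proposition \ref{stable} and Proposition \ref{optimal}. By Langton's theorem \cite{lan75}, every $\mu$-semistable bundle on the generic fiber extends to a family $E$ with $E_0$ $\mu$-semistable. The Bogomolov inequality for $E_0^{\vee\vee}$ then gives $k\le C$.

Our method has two further consequences. The second one is the direct counterpart of Theorem \ref{buchdahl}.

\begin{thm}[Theorem \ref{principal}, Theorem \ref{sequence}]\label{application}
\leavevmode
\begin{enumerate}
\item Let $G$ be a simple simply connected group. A family of $G$-bundles which loses instanton number $k$ extends to a family of $G$-bundles after a finite base change and at most $k$ blow-ups along sections.
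\item If a sequence of vector bundles on a projective surface converges to a torsion free sheaf of colength $k$ in its double dual, then a subsequence converges to a vector bundle after at most $k$ blow-ups.
\end{enumerate}
\end{thm}

\subsection{Difference between Theorem \ref{buchdahl} and Theorem \ref{main thm}}
The idea of removing bubbling by blowing up is Buchdahl's. His proof is analytic and also covers non-algebraic surfaces. Ours is algebraic and does not use his result. Three points deserve explanation.

{\bf Blow-ups which absorb nothing.}
A blow-up never increases the number $k$. We say that it \emph{absorbs} the amount by which $k$ drops. The bound would follow at once if some section always absorbed a positive amount, but this fails already for $k=2$ (Example \ref{conic}). A blow-up which absorbs nothing may still split a singular point into several. If that is all one knows, one is led to count the vertices of a binary tree with $k$ leaves, which gives $2k-1$. We prove instead that a blow-up which absorbs nothing can be chosen so that the next one absorbs at least two (Theorem \ref{key}).

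{\bf Jumping lines.}
Near a singular point, $E$ is given by ADHM matrices over $\C[[t]]$. Restricting $E$ to a line produces a lattice in $\C((x))^r$, given by an explicit matrix. This is the passage from instantons to loops studied by Atiyah \cite{ati84}, and the matrix has the same shape as the Baker function in \cite{wil98}. Say that a line \emph{jumps} if its lattice is not the standard one. We locate the boundary of the set of jumping lines by means of Gauss norms. It contains a two-parameter family
\[
Y=\theta X+z(\theta)+d\zeta,\qquad z\equiv d\equiv0 \pmod t,
\]
on which the lattice depends non-trivially on $\zeta$. If $z$ is an affine function of $\theta$ modulo $d$, there are jumping lines in almost every direction through one section, and that section absorbs.

{\bf The choice of two centers.}
Otherwise the lines have a curved envelope. We take the second center on the envelope, and the first center on the tangent line there, at a distance $\rho$ with $\rho^2$ comparable to $d/z''$. A parabola of curvature proportional to $c$ through both centers then corresponds to the value $\zeta=-c^2$. Thus the lattices attached to these parabolas are a deformation of a double cover of a curve of lattices. This double cover accounts for the two units absorbed.

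\subsection{Plan of the paper}
Section \ref{sec blow} expresses the charge absorbed by a blow-up in terms of lattices. Section \ref{sec adhm} computes these lattices from ADHM matrices. Section \ref{sec center} constructs the centers, and Section \ref{sec proof} completes the proof of Theorem \ref{main thm}. Section \ref{sec appl} treats principal bundles and sequences.

\begin{NaC}
The ground field is $\C$.
\begin{itemize}
\item We put $R=\C[[t]]$ and $K=\C((t))$. The subscripts $0$ and $K$ indicate the special and the generic fiber, and a bar indicates reduction modulo $t$.
\item A \emph{base change} is the adjunction of a root of $t$. The new uniformizer is again called $t$.
\item The rank of our sheaves is $r$, and $W=\C^r$.
\item \emph{Almost all} means all but finitely many.
\end{itemize}
\end{NaC}

\section{Reflexive sheaves and blow-ups along sections}\label{sec blow}

Let $\cX\to\Spec R$ be a smooth projective family of surfaces. A coherent sheaf $E$ on $\cX$ is reflexive if and only if it is flat over $R$, $E_K$ is locally free and $E_0$ is torsion free. Indeed, both conditions say that $E$ is locally free outside finitely many closed points and has depth at least two at those points (cf.\ \cite[Section 1]{har80}). For such a sheaf we put
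\[
V=E_0^{\vee\vee},\qquad \ell(E)=\length(V/E_0).
\]
The sheaf $V$ is a vector bundle, and $E$ is locally free if and only if $\ell(E)=0$. A base change preserves reflexivity and does not affect $V$ or $\ell(E)$.

\subsection{The absorbed charge}
Let $\sigma$ be a section of $\cX$, meeting $\cX_0$ at $p$. Let $f\colon\cX'\to\cX$ be the blow-up along $\sigma$, and let $L\subset\cX'_0$ be the exceptional curve of the special fiber. We put
\[
F=(f^*E)^{\vee\vee},\qquad V'=F_0^{\vee\vee}.
\]
Outside $L$ we have $F=f^*E$ and $V'=f^*V$. Since $L$ has codimension two in $\cX'$, the identification of determinants extends over $L$:
\begin{equation}\label{det}
\det V'=f^*\det V.
\end{equation}

\begin{defin}
The charge \emph{absorbed} by $\sigma$ is $a(E,\sigma)=\ell(E)-\ell(F)$.
\end{defin}

The two lengths in the next lemma are the usual local invariants of a bundle on a blown-up surface (cf.\ \cite{fm88, buc00}).

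\begin{lem}\label{absorb}
We have
\[
a(E,\sigma)=\length(V/f_*V')+\length(R^1f_*V').
\]
In particular $a(E,\sigma)\ge0$. If $a(E,\sigma)=0$, then $V'=f^*V$.
\end{lem}

\begin{proof}
By flatness, $\chi(F_0)=\chi(F_K)=\chi(E_K)=\chi(E_0)$. Hence $a(E,\sigma)=\chi(V)-\chi(V')$. The sheaf $f_*V'$ is torsion free and equals $V$ outside $p$, so it is a subsheaf of $V$. The formula now follows from the Leray spectral sequence. If $a(E,\sigma)=0$, then $f_*V'=V$, and the adjoint map $f^*V\to V'$ is an isomorphism by (\ref{det}).
\end{proof}

\subsection{Arcs}
Let $D=\Spec R[[x]]$, and let $D^\circ$ be the complement of its closed point. Every vector bundle on $D^\circ$ is free, and $H^0(D^\circ,\cO)=R[[x]]$.

\begin{defin}
An \emph{arc} is an $R$-morphism $\gamma\colon D\to\cX$ whose special fiber $\gamma_0$ is unramified. The sheaf $\gamma^*E$ is then locally free on $D^\circ$. Choose a basis of it over $D^\circ$ and reduce modulo $t$. We denote by
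\[
\Lambda(E,\gamma)\subset\gamma_0^*V\otimes\C((x))
\]
the $\C[[x]]$-span of the resulting vectors. It does not depend on the basis.
\end{defin}

We say that $\gamma$ \emph{passes through} $\sigma$ if $\sigma$ factors through $\gamma$. The ideal of $\sigma$ then pulls back to a principal ideal $(x-x_0)$, so $\gamma$ lifts to an arc $\gamma'$ in $\cX'$. The closed point of $D$ is sent by $\gamma'$ to the point of $L$ given by the tangent direction of $\gamma_0$.

\begin{lem}\label{arcs}
Let $\gamma$ be an arc passing through $\sigma$.
\begin{enumerate}
\item We have $\Lambda(F,\gamma')=\Lambda(E,\gamma)$.
\item If the direction of $\gamma_0$ avoids a finite subset of $L$ independent of $\gamma$, then $\Lambda(E,\gamma)=\gamma_0'^*V'$.
\item If arcs through $\sigma$ with $\Lambda(E,\gamma)\ne\gamma_0^*V$ exist in infinitely many directions, then $a(E,\sigma)>0$.
\end{enumerate}
\end{lem}

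\begin{proof}
The set $\gamma'(D^\circ)$ does not meet $L$, which gives (1). If $F$ is locally free at the point where $\gamma'$ meets $L$, we may compute $\Lambda(F,\gamma')$ with a basis of $\gamma'^*F$ over all of $D$. This gives (2). Part (3) follows from (2) and Lemma \ref{absorb}.
\end{proof}

\subsection{The charge of a lattice}
A \emph{lattice} over a field $\mathbf k\supset\C$ is a module $M\cdot(W\otimes\mathbf k[[x]])$ with $M\in\SL_r(\mathbf k((x)))$. Let $\Gr_N$ be the projective scheme of $x$-stable subspaces of dimension $rN$ in $x^{-N}W[[x]]/x^NW[[x]]$. A lattice over $\mathbf k$ is a $\mathbf k$-point of $\Gr_N$ for $N$ large. In particular, a lattice $\Lambda$ over $\C(c)$ is the same as a morphism $\PP^1\to\Gr_N$, and we write $\Lambda(c)$ for its values. The \emph{degree} of such a morphism is taken in the Pl\"ucker embedding.

Let $b\colon\FF\to\PP^2$ be the blow-up of the origin, with exceptional curve $L$, line at infinity $L_\infty$ and ruling $q\colon\FF\to\PP^1$. We use the chart $(x,c)\mapsto(x,cx)$, so that the completed local ring at the generic point of $L$ is $\C(c)[[x]]$. A lattice $\Lambda$ over $\C(c)$ defines a reflexive, hence locally free, sheaf $V_\Lambda$ on $\FF$. Its sections are the sections of $W\otimes\cO$ outside $L$ whose expansion along $L$ lies in $\Lambda$. We put
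\begin{equation}\label{charge}
a(\Lambda)=-\chi(V_\Lambda(-L_\infty))
=\length(W\otimes\cO/b_*V_\Lambda)+\length(R^1b_*V_\Lambda).
\end{equation}
The second equality holds because $\chi(\cO_{\PP^2}(-1))=0$.

\begin{lem}\label{compute}
Choose formal coordinates $x,y$ on $\cX_0$ at $p$, and a trivialization $\widehat V_p=W[[x,y]]$. Let $\Lambda$ be a lattice over $\C(c)$. Suppose that for almost all $c\in\C$ there is an arc $\gamma_c$ through $\sigma$ with special fiber $x\mapsto(x,cx)$ and with $\Lambda(E,\gamma_c)=\Lambda(c)$. Then $a(E,\sigma)=a(\Lambda)$.
\end{lem}

\begin{proof}
By (\ref{det}), the completion of $V'$ at the generic point of $L$ is a lattice over $\C(c)$. By Lemma \ref{arcs} (2), it has the same value as $\Lambda$ at almost all $c$, so it equals $\Lambda$. Hence $V'$ and $V_\Lambda$ agree on the blow-up of $\Spec\C[[x,y]]$. Now compare Lemma \ref{absorb} with (\ref{charge}).
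\end{proof}

The next two lemmas give lower bounds for $a(\Lambda)$.

\begin{lem}\label{semicont}
Let $B$ be a dense open subset of the affine $c$-line, and let $M\in\SL_r\big(\cO(\A^1\times B)((x))\big)$. For $\epsilon\in\A^1$, let $\Lambda_\epsilon$ be the lattice over $\C(c)$ given by $M(\epsilon,c)$. Then $a(\Lambda_\epsilon)\ge a(\Lambda_0)$ for almost all $\epsilon$.
\end{lem}

\begin{proof}
View $B$ as an open subset of $L$, with finite complement $\Sigma$. The matrix $M$ defines a vector bundle on $\A^1\times(\FF\setminus\Sigma)$. Let $\cV$ be its reflexive extension to $\A^1\times\FF$. It is flat over $\A^1$, its fibers $\cV_\epsilon$ are torsion free with double dual $V_{\Lambda_\epsilon}$, and almost all of them are locally free. For almost all $\epsilon$ we therefore have
\[
a(\Lambda_\epsilon)=-\chi(\cV_\epsilon(-L_\infty))=-\chi(\cV_0(-L_\infty))\ge a(\Lambda_0).\qedhere
\]
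\end{proof}

\begin{lem}\label{double}
Let $M(\zeta)=1+\sum_{m\ge0}M_m(\zeta)x^{-m-1}$ be an element of $\SL_r(\C(\zeta)[x^{-1}])$. Assume that the $M_m$ vanish at $\zeta=\infty$ and are not all zero. Then the morphism $\lambda\colon\PP^1\to\Gr_N$ given by $M(\zeta)W[[x]]$ has degree $e\ge1$, and the lattice $\Lambda$ with $\Lambda(c)=\lambda(-c^2)$ satisfies $a(\Lambda)\ge2e$.
\end{lem}

\begin{proof}
We have $\lambda(\infty)=W[[x]]$, while $\lambda(\zeta)\not\subset W[[x]]$ for general $\zeta$. So $\lambda$ is not constant and $e\ge1$.

For a point $\Lambda'$ of $\Gr_N$, deleting polar parts gives a linear map
\begin{equation}\label{theta}
\Lambda'/x^NW[[x]]\longrightarrow W[[x]]/x^NW[[x]]
\end{equation}
between spaces of dimension $rN$. Its determinant is a Pl\"ucker coordinate $\vartheta$. It is nonzero exactly when $\Lambda'$ is complementary to $x^{-1}W[x^{-1}]$ in $W((x))$. Wherever $M(\zeta)$ is regular, it maps $x^{-1}W[x^{-1}]$ onto itself, so that $\vartheta(\lambda(\zeta))\ne0$. This applies at $\zeta=\infty$. Hence $\vartheta\circ\lambda$ has $e$ zeros in the affine $\zeta$-line, and $\vartheta(\Lambda(c))$ has $2e$ zeros in the affine $c$-line, counted with multiplicity.

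Over the affine $c$-line, the maps (\ref{theta}) for $\Lambda'=\Lambda(c)$ form a two-term complex computing $\mathbf Rq_*V_\Lambda(-L_\infty)$. Thus $q_*V_\Lambda(-L_\infty)$ vanishes, being torsion free of rank zero, and $R^1q_*V_\Lambda(-L_\infty)$ is a torsion sheaf of length at least $2e$. This length is $a(\Lambda)$.
\end{proof}

\section{ADHM description of a singular point}\label{sec adhm}

In this section and the next, $p$ is a point where $E$ is not locally free, and $n\ge1$ is the length of $V/E_0$ at $p$. We fix coordinates $\widehat\cO_{\cX,p}=R[[X,Y]]$ and an arbitrary trivialization $\widehat V_p=W[[X,Y]]$.

\subsection{The local monad}
An \emph{ADHM datum} consists of matrices $B_1,B_2$ of size $n\times n$, $i$ of size $n\times r$ and $j$ of size $r\times n$, with $[B_1,B_2]+ij=0$. Over $\C$ it is called \emph{stable} if the image of $i$ generates $\C^n$ under $B_1,B_2$. It defines a complex
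\begin{equation}\label{monad}
\cO^n\xrightarrow{\ \alpha\ }\cO^n\oplus\cO^n\oplus\cO^r\xrightarrow{\ \beta\ }\cO^n
\end{equation}
on the $(X,Y)$-plane, where
\begin{align*}
\alpha(v)&=\big((B_1-X)v,\ (B_2-Y)v,\ jv\big),\\
\beta(v_1,v_2,w)&=-(B_2-Y)v_1+(B_1-X)v_2+iw.
\end{align*}
We use the following facts from \cite[Chapter 2]{nak99} and \cite[Section 2]{ny05}. The scheme of stable data is smooth. It is a principal $\GL_n$-bundle over the fine moduli space of torsion free sheaves $\cF$ on $\PP^2$ of rank $r$ with $c_2=n$, trivialized along the line at infinity. The tangent space of this moduli space is $\Ext^1(\cF,\cF(-1))$. For a stable datum $\alpha$ is injective, $\beta$ is surjective, and $\cF|_{\A^2}$ is the cohomology of (\ref{monad}).

\begin{prop}\label{adhm}
There is an ADHM datum over $R$ with the following properties.
\begin{enumerate}
\item Its reduction is stable, $\bar j=0$, and $\bar B_1,\bar B_2$ are commuting nilpotent matrices.
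\item The completion $\widehat E_p$ is the cohomology of (\ref{monad}) over $R[[X,Y]]$. The inclusion $E_0\subset V$ is induced by $(v_1,v_2,w)\mapsto w$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify the stalk of $V/E_0$ at $p$ with $\C^n$. Let $\bar B_1,\bar B_2$ be the multiplications by $X,Y$, let $\bar i\colon W\to\C^n$ be the natural map, and let $\bar j=0$. This datum is stable. Its sheaf $\cF$ is the kernel of $W\otimes\cO_{\PP^2}\to\C^n$, embedded by $(v_1,v_2,w)\mapsto w$. The completion $\widehat\cF$ of $\cF$ at the origin is that of $E_0$ at $p$.

The sheaf $\mathcal Hom(\cF,\cF)$ has finite colength in $\cO^{r^2}$. Hence $H^2(\mathcal Hom(\cF,\cF)(-1))=0$, and the map
\[
\Ext^1(\cF,\cF(-1))\longrightarrow\Ext^1_{\C[[X,Y]]}(\widehat\cF,\widehat\cF)
\]
is surjective. So the tangent space of the scheme of stable data also maps onto the right hand side.

Suppose that we have a datum over $R/t^m$, together with an isomorphism between its completed cohomology and $\widehat E_p/t^m$. By smoothness the datum lifts to $R/t^{m+1}$. Its completed cohomology and $\widehat E_p/t^{m+1}$ are two flat liftings of the same module, so they differ by an element of $\Ext^1(\widehat\cF,\widehat\cF)$. After changing the lifted datum by a tangent vector, this element vanishes and the isomorphism lifts. Passing to the limit over $m$ proves the proposition.
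\end{proof}

\subsection{Lattices of arcs}
To the line $Y=\theta X+Z$ we attach the matrices
\begin{equation}\label{def g}
T=B_2-\theta B_1-Z,\qquad g_m=jB_1^mT^{-1}i\quad(0\le m<n).
\end{equation}
The entries of $g_m$ are rational functions of $\theta$ and $Z$ over $K$.

\begin{lem}\label{nonzero}
The matrices $g_0,\dots,g_{n-1}$ are not all zero.
\end{lem}

\begin{proof}
Suppose that they are. Put $\theta=0$, expand at $Z=\infty$ and use the Cayley--Hamilton theorem. We get $jB_1^lB_2^mi=0$ for all $l,m\ge0$. We claim that $jui=0$ for every word $u$ in $B_1,B_2$. Exchanging two adjacent letters of $u$ changes $jui$ by zero or by a term $\pm(ju_1i)(ju_2i)$ with shorter words $u_1,u_2$. So the claim follows by induction on the length.

By stability and Nakayama's lemma, the images of the $ui$ span $R^n$. Hence $j=0$, and $B_1,B_2$ commute. After a base change they have a common eigenvector, with eigenvalues in $tR$. These eigenvalues define a non-closed point of $\Spec R[[X,Y]]$ at which $\alpha$ drops rank. This is impossible, since $E$ is locally free at such a point.
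\end{proof}

The $g_m$ determine the matrix
\[
g=1+j(X-B_1)^{-1}T^{-1}i.
\]
Indeed, by the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
g=1+\sum_{m=0}^{n-1}\frac{p_m(X)}{\det(X-B_1)}\,g_m
\end{equation}
with $p_m\in R[X]$. Since $\bar B_1$ is nilpotent, the coefficient of $g_m$ reduces to $X^{-m-1}$ modulo $t$. Moreover $ij=TB_1-B_1T$, so
\begin{equation}\label{det g}
\det g=\det\big(1+(X-B_1)^{-1}T^{-1}ij\big)
=\frac{\det(X-T^{-1}B_1T)}{\det(X-B_1)}=1.
\end{equation}

In the next proposition $\theta$ and $Z$ may vary with $X$. This will allow us to study curved arcs using only information about lines.

\begin{prop}\label{frame}
Let $\theta(X),Z(X)\in R[[X]]$ with $Z(0)\in tR$, and let $\gamma$ be the arc $Y=\theta(X)X+Z(X)$. Substitute these series into (\ref{def g}). Assume that $T$ becomes invertible over $R[[X]][1/t]$, and that each $g_m$ becomes a matrix $g_m(X)$ over $R[[X]]$. Then
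\[
\Lambda(E,\gamma)=\Big(1+\sum_{m=0}^{n-1}\bar g_m(X)X^{-m-1}\Big)W[[X]].
\]
\end{prop}

\begin{proof}
Put $P=B_1-X$. Along $\gamma$ we have $B_2-Y=\theta P+T$. Replacing the coordinate $v_2$ by $v_2-\theta v_1$ turns the pull-back of (\ref{monad}) into
\[
\alpha(v)=(Pv,Tv,jv),\qquad \beta(v_1,v_2,w)=-Tv_1+Pv_2+iw.
\]
Over $R[[X]][1/t]$ the matrix $T$ is invertible. So every cohomology class has a unique representative with $v_2=0$, and
\[
\phi(w)=(T^{-1}iw,\,0,\,w)
\]
is a trivialization of $\gamma^*E$ there.

The only other point of $D^\circ$ is the prime ideal $(t)$. Over its local ring $P$ is invertible, so $\psi(v_1,v_2,w)=w-jP^{-1}v_1$ identifies $\gamma^*E$ with $\cO^r$. As $\bar j=0$, the reduction of $\psi$ is our trivialization of $V$.

We have $\psi\circ\phi=g$. By (\ref{CH}) and (\ref{det g}), this matrix is invertible over the local ring at $(t)$. Hence $\phi$ gives a basis of $\gamma^*E$ over all of $D^\circ$, and this basis reduces to the columns of $\bar g$.
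\end{proof}

\section{Choice of the centers}\label{sec center}

The goal of this section is the following theorem.

\begin{thm}\label{key}
After a base change, one of the following holds.
\begin{enumerate}
\item[(a)] There is a section $\sigma$ of $\cX$ with $a(E,\sigma)>0$.
\item[(b)] There are a section $\sigma$ of $\cX$ and a section $\sigma'$ of the blow-up along $\sigma$ such that $a(E,\sigma)=0$ and $a(F,\sigma')\ge2e$. Here $e\ge1$ is the degree of a morphism $\PP^1\to\Gr_N$, almost all of whose values have the form $\Lambda(E,\gamma)$ for arcs $\gamma$ centered at $p$.
\end{enumerate}
\end{thm}

For vector bundles only the inequality $e\ge1$ matters. The description of $e$ will be used for principal bundles.

\subsection{The boundary of the set of jumping lines}

\begin{prop}\label{boundary}
After a base change, there exist
\begin{itemize}
\item an affine \'etale $R[\theta]$-scheme $\Theta$ whose special fiber $\Theta_0$ is an irreducible curve,
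\item elements $z\in t\,\cO(\Theta)$ and $0\ne d\in tR$,
\item an open subset $\cU\subset\Theta\times\A^1$ whose special fiber $U$ is not empty,
\end{itemize}
with the following properties. Let $\zeta$ be the coordinate of $\A^1$, and substitute $Z=z+d\zeta$ into (\ref{def g}).
\begin{enumerate}
\item On $\cU$, the function $\det T$ is a power of $t$ times a unit, and the $g_m$ are regular.
\item The reductions $\bar g_m$ have no common zero on $U$. As rational functions of $\zeta$ over $\C(\Theta_0)$, they vanish at $\zeta=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Give $K(\theta)$ the absolute value whose valuation ring is $R[\theta]_{(t)}$, and extend it to an algebraic closure $\Omega$. The value group is $|t|^{\mathbb Q}$. Let $z_1,\dots,z_n\in\Omega$ be the eigenvalues of $B_2-\theta B_1$. This matrix is nilpotent modulo $t$, so $|z_l|<1$ for all $l$.

For $z\in\Omega$ and $\delta>0$, recall the Gauss norm of a rational function $u=u_0\prod_\xi(Z-\xi)^{\nu_\xi}\in\Omega(Z)$:
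\begin{equation}\label{gauss}
|u|_{z,\delta}=|u_0|\prod_\xi\max(\delta,|\xi-z|)^{\nu_\xi}.
\end{equation}
Let $H(\delta)$ be the maximum of $|u|_{z_l,\delta}$, where $1\le l\le n$ and $u$ runs over the entries of the $g_m$. It is a continuous function of $\delta$.

For the norm $|\cdot|_{z_l,1}$ the matrix $T$ is integral with determinant of norm one. Since $\bar j=0$, we get $H(1)<1$. By Lemma \ref{nonzero}, some entry $u$ is nonzero. It vanishes at $Z=\infty$, so it has a pole, which must be one of the $z_l$. Hence $H(\delta)\to\infty$ as $\delta\to0$.

Let $\delta<1$ be the largest number in $(0,1]$ with $H(\delta)=1$, and let $z=z_l$ be a center at which this maximum is attained. Let $u$ be any entry with $|u|_{z,\delta}=1$. For $\delta'$ slightly larger than $\delta$, formula (\ref{gauss}) gives
\[
1>|u|_{z,\delta'}=(\delta'/\delta)^\nu,\qquad \nu=\sum_{|\xi-z|\le\delta}\nu_\xi.
\]
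So $\nu<0$. The equation $|u|_{z,\delta}=1$ now shows that $\delta\in|t|^{\mathbb Q}$. After a base change we may write $\delta=|d|$ with $d\in tR$. Put $Z=z+d\zeta$. Then $|\cdot|_{z,\delta}$ is the standard Gauss norm in the variable $\zeta$. All entries of the $g_m$ are integral for it, and their reductions are not all zero. A nonzero reduction is a rational function of $\zeta$ whose number of finite zeros minus finite poles is $\nu<0$. Thus it vanishes at $\zeta=\infty$.

It remains to spread this out. Let $A$ be the valuation ring of $K(\theta,z)$. Its residue field has characteristic zero. By Abhyankar's lemma, $A$ becomes unramified over $R[\theta]_{(t)}$ after a further base change. Then $A$ is the local ring of an affine \'etale $R[\theta]$-scheme $\Theta$ at a generic point of its special fiber. After shrinking $\Theta$, the curve $\Theta_0$ is irreducible and $z\in t\,\cO(\Theta)$. The standard Gauss norm in $\zeta$ corresponds to the generic point of $\Theta_0\times\A^1$, and any sufficiently small neighborhood $\cU$ of that point has the required properties.
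\end{proof}

We keep these data, and we are free to shrink $\Theta$. Put
\[
\bar g(\theta,\zeta;X)=1+\sum_{m=0}^{n-1}\bar g_m(\theta,\zeta)X^{-m-1}.
\]
By (\ref{CH}) and (\ref{det g}), this is an element of $\SL_r(\cO(U)[X^{-1}])$. Proposition \ref{frame} applies to the arc obtained from any $R$-morphism $\Spec R[[X]]\to\cU$.

Let $A$ be the local ring of $\Theta$ at the generic point of $\Theta_0$. The derivation $\partial/\partial\theta$ extends to $\Theta$, and we write $z''$ for the second derivative of $z$. There are two cases, according to whether $z''$ lies in $dA$.

\subsection{The case of a pencil}

\begin{prop}\label{pencil}
If $z''\in dA$, then there is a section $\sigma$ with $a(E,\sigma)>0$.
\end{prop}

\begin{proof}
Let $dR=t^\nu R$. We show by induction on $m\le\nu$ that $z\in R+R\theta+t^mA$. Suppose that $m<\nu$ and that $z-t^mv\in R+R\theta$ with $v\in A$. Then $t^mv''=z''\in t^\nu A$, so $\bar v''=0$. Hence $\bar v\in\C+\C\theta$, which completes the induction.

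Thus $z=Y_0-X_0\theta+du$ with $X_0,Y_0\in R$ and $u\in A$. Since $\bar z=0$, we have $X_0,Y_0\in tR$. Shrink $\Theta$ so that $u$ is regular, and choose $\eta\in\C$ such that the curve $\zeta=\eta-\bar u$ meets $U$. Let $\sigma$ be the section $(X,Y)=(X_0,Y_0+d\eta)$.

Each point of $\Theta_0$ lifts to an $R$-point of $\Theta$ on which $\theta$ is a constant $\theta_0\in\C$. For almost all of them, putting $\zeta=\eta-u$ gives an $R$-point of $\cU$. The corresponding line is
\[
Y=\theta_0(X-X_0)+Y_0+d\eta,
\]
which passes through $\sigma$ with slope $\theta_0$. By Proposition \ref{frame}, its lattice is $(1+\sum\bar g_mX^{-m-1})W[[X]]$, where the $\bar g_m$ are constant matrices which are not all zero. This lattice differs from $W[[X]]$. We conclude by Lemma \ref{arcs} (3).
\end{proof}

\subsection{The case of a curved envelope}

\begin{prop}\label{envelope}
If $z''\notin dA$, then (a) or (b) of Theorem \ref{key} holds after a base change.
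\end{prop}

\begin{proof}
Adjoin a square root of $t$, so that $z''$ and $d$ both have even valuation. Shrink $\Theta$ so that $z''$ is a power of $t$ times a unit.

Choose a general point of $\Theta_0$. We denote it, and also its $\theta$-coordinate, by $\theta_0$. By Proposition \ref{boundary} (2), the matrix $\bar g(\theta_0,\zeta;x)$ satisfies the hypotheses of Lemma \ref{double}. Let $\lambda\colon\PP^1\to\Gr_N$ be the morphism it defines, and let $e\ge1$ be its degree. By Proposition \ref{frame}, almost all values of $\lambda$ are lattices of lines.

For $\epsilon\in\C$, define a lattice $\Lambda_\epsilon$ over $\C(c)$ by
\begin{equation}\label{family}
\Lambda_\epsilon(c)=\bar g(\theta_0+\epsilon cx,\,-c^2;\,x)\,W[[x]],
\end{equation}
where the first argument is understood through the Taylor expansion at $\theta_0$. This formula makes sense for all $\epsilon$ and for all $c$ with $(\theta_0,-c^2)\in U$. We have $\Lambda_0(c)=\lambda(-c^2)$. By Lemmas \ref{semicont} and \ref{double}, we can fix $\epsilon\ne0$ with
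\begin{equation}\label{2e}
a(\Lambda_\epsilon)\ge a(\Lambda_0)\ge2e.
\end{equation}
We will realize the lattices (\ref{family}) by arcs passing through two fixed sections.

\emph{The two sections.} Put $\tau=\theta-\theta_0$. The completion of $\Theta$ at $\theta_0$ is $\Spec R[[\tau]]$. Integrating $z''$ twice, we can write
\[
z=z_0+z_1\tau+s\tau^2h(\tau),\qquad z_0,z_1,s\in tR,\quad h\in R[[\tau]],\quad h(0)=1.
\]
Here $s$ has the same valuation as $z''$. So $d/s$ has even positive valuation, and there is $0\ne\rho\in tR$ with
\[
\epsilon^2s\rho^2=d.
\]
Introduce the coordinates $x=X+z_1$ and $y=Y-\theta_0X-z_0$. Note that $x\equiv X$ modulo $t$. The line with parameters $(\tau,\zeta)$ becomes
\begin{equation}\label{line}
y=\tau x+s\tau^2h(\tau)+d\zeta.
\end{equation}
Let $\sigma$ be the section $(x,y)=(\rho,0)$. On the blow-up along $\sigma$, consider the chart with coordinates $(x,w)$, where $y=\epsilon(x-\rho)w$. Let $\sigma'$ be the section $(x,w)=(0,0)$. It lies over $(x,y)=(0,0)$.

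\emph{The arcs.} Let $c\in\C$ satisfy $(\theta_0,-c^2)\in U$. Put $\kappa=c^2h(-\epsilon c\rho)\in R$. Since $s\in tR$, the equation
\[
v+\epsilon^2s^2v^2h(\epsilon^2s\rho v)=\kappa
\]
has a solution $v\in R$ by successive approximation. Set
\[
\tau(x)=-\epsilon c\rho+(\epsilon c+\epsilon^2sv)x,\qquad \zeta=-\kappa.
\]
This is an $R$-morphism $\Spec R[[x]]\to\cU$, whose reduction is $\tau=\epsilon cx$, $\zeta=-c^2$. Substituting it into (\ref{line}) gives an arc $\gamma_c$ with equation $y=y_c(x)$. By Proposition \ref{frame},
\begin{equation}\label{realize}
\Lambda(E,\gamma_c)=\Lambda_\epsilon(c).
\end{equation}
We have $\tau(0)=-\epsilon c\rho$ and $\tau(\rho)=\epsilon^2s\rho v$. Therefore
\begin{align*}
y_c(0)&=\epsilon^2s\rho^2c^2h(-\epsilon c\rho)-d\kappa=0,\\
y_c(\rho)&=d\,\big(v+\epsilon^2s^2v^2h(\epsilon^2s\rho v)-\kappa\big)=0.
\end{align*}
So $y_c=\epsilon x(x-\rho)u_c(x)$ for some $u_c\in R[[x]]$. Since $\bar y_c=\epsilon cx^2$, we have $\bar u_c=c$. Thus $\gamma_c$ passes through $\sigma$, and its lift $\gamma_c'$ has the equation $w=xu_c(x)$. This lift passes through $\sigma'$, and its special fiber is the line $w=cx$.

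\emph{Conclusion.} If $a(E,\sigma)>0$, then (a) holds. Otherwise $V'=f^*V$ by Lemma \ref{absorb}, so our trivialization of $V$ also trivializes $V'$ at the point $x=w=0$. By Lemma \ref{arcs} (1) and (\ref{realize}), we have $\Lambda(F,\gamma_c')=\Lambda_\epsilon(c)$ for almost all $c$. Applying Lemma \ref{compute} to $F$ and $\sigma'$, and using (\ref{2e}), we get $a(F,\sigma')=a(\Lambda_\epsilon)\ge2e$. So (b) holds.
\end{proof}

Propositions \ref{pencil} and \ref{envelope} together prove Theorem \ref{key}.

\section{The number of blow-ups}\label{sec proof}

\subsection{The upper bound}

\begin{thm}\label{bound}
Let $E$ be a reflexive sheaf on $\cX$. After a base change, there is a composition $\pi\colon\widetilde\cX\to\cX$ of at most $\ell(E)$ blow-ups along sections such that $\widetilde E=(\pi^*E)^{\vee\vee}$ is locally free.
\end{thm}

\begin{proof}
If $\ell(E)>0$, then by Theorem \ref{key} either one blow-up lowers $\ell$ by at least one, or two blow-ups lower it by at least two. By induction we reach $\ell=0$ after at most $\ell(E)$ blow-ups. The sheaf obtained by successive reflexive pull-backs is $(\pi^*E)^{\vee\vee}$, because both are reflexive and they agree outside codimension two.
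\end{proof}

\begin{prop}\label{stable}
Assume that $E_0$ is $\mu_H$-stable for an ample divisor $H$ on $\cX_0$. Let $H'$ be an ample divisor on $\widetilde\cX_0$. Then $\widetilde E_0$ is $\mu$-stable with respect to $m\pi^*H+H'$ for all large $m$.
\end{prop}

\begin{proof}
Let $S\subset\widetilde E_0$ be a nonzero subsheaf of smaller rank. Then $\pi_*S\subset V$, so
\[
\mu_{\pi^*H}(S)=\mu_H(\pi_*S)\le\mu_H(V)-1/r^2=\mu_{\pi^*H}(\widetilde E_0)-1/r^2.
\]
On the other hand, $\mu_{H'}(S)$ is bounded above independently of $S$.
\end{proof}

\subsection{Optimality}
The smoothing argument below is due to Artamkin \cite{art91}.

\begin{prop}\label{optimal}
Let $X$ be a polarized smooth projective surface, $r\ge2$ and $k\ge0$. There is a reflexive sheaf $E$ of rank $r$ on $X\times\Spec R$, with $E_0$ $\mu$-stable and $\ell(E)=k$, for which fewer than $k$ blow-ups do not suffice after any base change.
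\end{prop}

\begin{proof}
There is a $\mu$-stable bundle $V$ of rank $r$ on $X$ with $H^2(\mathcal End_0V)=0$; such bundles exist for large $c_2$ by \cite[Chapters 5 and 9]{hl10}. Let $E_0$ be the kernel of a surjection $V\to\bigoplus_{l=1}^k\cO_{p_l}$, where the points $p_l$ are distinct. It is $\mu$-stable. Near $p_l$ it is the direct sum of $\cO^{r-2}$ and the cokernel of $(x,y,0)\colon\cO\to\cO^3$.

The sheaf $\mathcal End_0E_0$ has finite colength in $\mathcal End_0V$, so its $H^2$ vanishes. It follows that $\Ext^2(E_0,E_0)_0=0$, and that $\Ext^1(E_0,E_0)_0$ maps onto $H^0(\mathcal Ext^1(E_0,E_0))$. Choose a first order deformation with fixed determinant which is given near each $p_l$ by $(x,y,t)$. It extends to a flat family $E$ over $R$, since the obstruction space vanishes. A map congruent to $(x,y,t)$ modulo $t^2$ vanishes only at the closed point. So $E_K$ is locally free and $E$ is reflexive.

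If $(\pi^*E)^{\vee\vee}$ is locally free, then $\pi$ is not an isomorphism near any of the $k$ points $p_l$. Each center lies over only one point of the special fiber. Hence there are at least $k$ centers.
\end{proof}

The next example shows that case (b) of Theorem \ref{key} cannot be omitted.

\begin{ex}\label{conic}
Let $r=n=2$, and consider the ADHM datum
\[
B_1=\begin{pmatrix}0&t\\0&0\end{pmatrix},\quad
B_2=\begin{pmatrix}0&0\\t&0\end{pmatrix},\quad i=1,\quad j=-[B_1,B_2].
\]
It defines a reflexive sheaf $E$ on $\PP^2\times\Spec R$ with $\ell(E)=2$, singular only at the origin of the special fiber. On the affine plane, $E$ is the cokernel of $(B_1-X,B_2-Y)\colon\cO^2\to\cO^4$. We claim that $a(E,\sigma)=0$ for every section $\sigma$, defined after any base change. In this example $t$ keeps its original meaning.

We may assume that $\sigma=(X_0,Y_0)$ passes through the singular point. In the chart $X=X_0+x$, $Y=Y_0+cx$, a row operation presents $f^*E$ as the cokernel of $(B_1-X_0-x,\ \varpi S(c))$. Here $\varpi$ generates the ideal $(t,X_0,Y_0)$, and
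\[
\varpi S(c)=\begin{pmatrix}cX_0-Y_0&-ct\\ t&cX_0-Y_0\end{pmatrix}.
\]
Since $\det(B_1-X_0-x)$ is not a zero divisor modulo $\varpi$, deleting the factor $\varpi$ does not change the dual of the cokernel. The polynomial $\det S=((cX_0-Y_0)^2+ct^2)/\varpi^2$ has nonzero reduction. So the cokernel of $(B_1-X_0-x,\ S(c))$ is reflexive, and it equals $F$. Its special fiber is the cokernel of $(-x,\bar S(c))$, whose colength in its double dual is the number of zeros of $\det\bar S$. The other chart is symmetric, and a binary quadratic form has two zeros. Hence $\ell(F)=2$, as claimed.

By Theorem \ref{bound}, two blow-ups nevertheless suffice. In the notation of Section \ref{sec center} we have $z=t\sqrt{-\theta}$ and $d=t^2$, so $\rho$ is a unit times $t^{1/2}$. The first center is thus much farther from the origin than the scale $t$ at which the charge concentrates.
\end{ex}

\begin{rmk}
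Characteristic zero is used in Abhyankar's lemma and in integrating $z''$. We do not know whether Theorem \ref{bound} holds with the same bound in positive or mixed characteristic.
\end{rmk}

\section{Principal bundles and sequences}\label{sec appl}

\subsection{Principal bundles}
Let $G$ be a simple simply connected complex group. A $G$-bundle $P$ on a projective surface has an instanton number $c_2(P)\in\mathbb Z$, defined by the generator of $H^4(BG,\mathbb Z)$. Over $K$ we define it by identifying $\overline K$ with $\C$.

Fix a faithful representation $G\subset\SL(W)$, of Dynkin index $\iota$. The associated vector bundle has second Chern class $\iota\,c_2(P)$. The lattices $MW[[x]]$ with $M\in G(\C((x)))$ form the affine Grassmannian of $G$. It is closed in that of $\SL(W)$, and the Pl\"ucker line bundle restricts to the $\iota$-th power of the ample generator of its Picard group (\cite{knr94, ls97}).

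Since $\GL(W)/G$ is affine, a $G$-structure on a vector bundle over a regular scheme extends across closed subsets of codimension two. In particular, a $G$-bundle on a regular surface extends across finitely many closed points.

\begin{thm}\label{principal}
Let $P$ be a $G$-bundle on the complement of finitely many closed points of $\cX$. Let $P_0$ be the $G$-bundle on $\cX_0$ extending its special fiber, and put $k=c_2(P_K)-c_2(P_0)$. After a base change, there is a composition $\widetilde\cX\to\cX$ of at most $k$ blow-ups along sections such that the pull-back of $P$ extends to a $G$-bundle on $\widetilde\cX$.
\end{thm}

\begin{proof}
Let $E$ be the reflexive extension of the associated vector bundle. Then $\ell(E)=c_2(E_K)-c_2(V)=\iota k$. After any blow-up along a section, the $G$-structure extends over the locus where $F$ is locally free. So we are again in the situation of the theorem, and every absorbed charge is a multiple of $\iota$. If $\ell(E)=0$, there is nothing to prove.

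Otherwise apply Theorem \ref{key}, using a trivialization of $\widehat V_p$ which comes from a trivialization of $P_0$. In case (a), one blow-up lowers $k$ by at least one.

Consider case (b). For an arc $\gamma$ centered at $p$, the $G$-bundle $\gamma^*P$ on $D^\circ$ extends to $D$, and is therefore trivial. Computing $\Lambda(E,\gamma)$ with a trivialization of $\gamma^*P$, we see that it lies in the affine Grassmannian of $G$. Hence the curve of degree $e$ in (b) lies there too, and $\iota$ divides $e$. So the two blow-ups lower $k$ by at least two. The theorem follows by induction on $k$.
\end{proof}

\subsection{Sequences of vector bundles}
Let $X$ be a smooth projective surface. A \emph{family of $m$-fold blow-ups} of $X$ over a scheme $Q$ is a morphism $\pi\colon\mathcal Y\to X\times Q$ obtained by $m$ successive blow-ups along sections over $Q$. There is a universal such family, and its base is smooth and projective: the base for $m+1$ is the total space for $m$. Convergence below refers to the classical topology.

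\begin{thm}\label{sequence}
Let $\cE$ be a flat family of torsion free sheaves on $X$, parametrized by a variety $S$. Let $s_n\to s_\infty$ be a convergent sequence in $S$ with every $\cE_{s_n}$ locally free. Put $V=\cE_{s_\infty}^{\vee\vee}$ and $k=\length(V/\cE_{s_\infty})$.

After passing to a subsequence, there are an integer $m\le k$, a family $\pi\colon\mathcal Y\to X\times Q$ of $m$-fold blow-ups over a scheme $Q$ of finite type, a vector bundle $\cV$ on $\mathcal Y$, and a convergent sequence $q_n\to q_\infty$ in $Q$ such that
\[
\cV_{q_n}\cong\pi_{q_n}^*\cE_{s_n},\qquad (\pi_{q_\infty*}\cV_{q_\infty})^{\vee\vee}\cong V.
\]
\end{thm}

\begin{proof}
Replace $S$ by a minimal closed subset containing infinitely many terms of the sequence, and pass to a subsequence. Then $S$ is irreducible, and each proper closed subset contains only finitely many terms.

Let $\mathfrak B$ be the set of vector bundles $\widetilde V$ on $m$-fold blow-ups $\pi$ of $X$, with $m\le k$, such that
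\[
(\pi_*\widetilde V)^{\vee\vee}\cong V,\qquad \det\widetilde V\cong\pi^*\det V,\qquad \chi(\widetilde V)=\chi(V)-k.
\]
For such a bundle, $\pi_*\widetilde V$ has colength at most $k$ in $V$ by the Leray spectral sequence. Hence $\pi^*V(-k\Delta)\subset\widetilde V$, where $\Delta$ is the sum of the total transforms of the exceptional curves. So $\widetilde V^\vee$ is a subsheaf of $\pi^*V^\vee(k\Delta)$ with fixed Chern classes, and $\mathfrak B$ is bounded.

Taking open subsets of relative Quot schemes over the bases of the universal blow-ups, we obtain a scheme $Q$ of finite type with a family $(\mathcal Y,\cV)$ which has the following property. Every vector bundle on a family of blow-ups over $R$, whose special fiber lies in $\mathfrak B$, is induced by a morphism $\Spec R\to Q$. The number $m\le k$ is constant on each connected component of $Q$.

Let $\Gamma\subset Q\times S$ be the constructible set of points $(q,s)$ with $\cE_s$ locally free and $\cV_q\cong\pi_q^*\cE_s$. Let $\overline\Gamma$ be its closure. Choose a dense open subset $S^\circ\subset S$ over which $\cE$ is locally free, $\overline\Gamma$ is flat, and each fiber $\Gamma_s$ is dense in $\overline\Gamma_s$. By the flattening theorem \cite{rg71}, there is a blow-up $S'\to S$, an isomorphism over $S^\circ$, such that the strict transform $\Gamma'\subset Q\times S'$ of $\overline\Gamma$ is flat over $S'$. After passing to a subsequence, the $s_n$ lie in $S^\circ$ and converge in $S'$ to a point $s'_\infty$ over $s_\infty$.

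Choose a morphism $\Spec R\to S'$ sending the closed point to $s'_\infty$ and the generic point into $S^\circ$. Apply Theorem \ref{bound} to the pull-back of $\cE$. The special fiber of the resulting bundle lies in $\mathfrak B$. So, after a base change, we get a morphism $\Spec R\to Q\times S'$ whose generic point lies in $\Gamma$ over $S^\circ$. It factors through $\Gamma'$. Let $(q_\infty,s'_\infty)$ be the image of the closed point.

Flat morphisms are open in the classical topology. Hence, for large $n$, there are points $(q_n,s_n)\in\Gamma'$ converging to $(q_\infty,s'_\infty)$. A Zariski dense constructible set is dense in the classical topology, so we may move each $q_n$ slightly to achieve $(q_n,s_n)\in\Gamma$. Finally, replace $Q$ by the connected component containing $q_\infty$.
\end{proof}

For example, suppose that $r$ and $c_1\cdot H$ are coprime. The moduli space of $\mu_H$-stable torsion free sheaves is then projective, and it is the base of a principal bundle whose total space carries a flat family (\cite[Chapter 4]{hl10}). So Theorem \ref{sequence} applies to a subsequence of any sequence of stable bundles with fixed Chern classes, and $k\le C$. In this situation the bound $2C-1$ of Theorem \ref{buchdahl} is replaced by $C$.

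\end{document}
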